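\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Convergence of virial expansions at all times]
{Molecular random walks and convergence\\ of their virial expansions
at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The path of a test particle is considered in a Newtonian fluid with a
stable finite-range interaction at small fixed density. The
generating functional of the correlations between the path and the
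fluid is proved to converge absolutely, in the thermodynamic limit
and at every time, with a radius that decreases no faster than a
power of time. Kuzovlev's invariance group of the Bogolyubov
equation, supplemented by Galilean boosts, therefore yields
convergent virial expansions after any number of collisions. A second
bound on the radius of the density expansion is uniform in the
Boltzmann-Grad limit. It follows that the path distribution is
analytic in the displacement and in the density. It also follows
that, unless the walk is ballistic, its correlations with the fluid
cannot be confined to a bounded volume.
\end{abstract}

\maketitle

\section{Introduction}

A molecule wandering through a fluid leaves traces of its path in the
motion of other molecules. How large are the resulting many-particle
correlations after a long time? The answer decides whether the law of
the path can be expanded in the density of the fluid, and whether a
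few terms of such an expansion mean anything.

Kuzovlev \cite{kuz} collected these ``historical correlations'' $V_n$
into a generating functional $\cV$. He found a one-parameter group
that leaves $\cV$ invariant and deduced virial expansions, which
express the walk at one density through the integrals of all $V_n$ at
another. That derivation is formal. It requires $\cV$ to exist on
functions that do not decay at infinity, but neither the
integrability of $V_n$ nor the convergence of the series is
established there.

The rigorous theory supplies convergent expansions for a fraction of
the mean free time only. This is so for Lanford's series \cite{lan},
for its versions with short-range potentials \cite{gst,pss}, and for
the dynamical cluster expansions \cite{bgss}. Longer times have been
reached in the Boltzmann-Grad limit, first for a test particle
\cite{vblls,bgsr}, then for the hard-sphere gas itself \cite{dhm},
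and recently for short-range potentials \cite{djw,oai}. In these
theorems the gas parameter must tend to zero as the number of mean
free times grows. At fixed density the equilibrium dynamics exists
for all times \cite{sin,mpp}. However, a bound on the speed of
influence does not give convergence: a gain that is exponential in
the distance has to compete with the cost of a complex change of
density, which is exponential in the volume.

In the present work the restriction on time is removed. For every
density $\nu$ below a threshold that does not depend on time, and for
every $t$, we prove that
\begin{equation}
\sum_{n=0}^{\infty}\frac{(\nu\rho_t)^n}{n!}\int|V_n|\,\le\,C\,,
\qquad \rho_t=\frac{c}{1+\nu\,(t+2)^6\ln^3(t+2)}\,,\label{main}
\end{equation}
where the integral is over all variables and the whole infinite
space. For the density expansion of the path distribution we also
obtain the radius $c\,e^{-C\nu t}$, which depends only on the number
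of mean free times. Then we discuss what the invariance relations
imply for the walk.

The main tool is an expansion of Newtonian motion into strictly local
terms that are exponentially small in the \emph{volume} on which they
depend. Bounds of this type were obtained for quantum lattice models
in \cite{mylz}, by means of bounded interaction operators, which a
fluid does not have. Our construction borrows the dynamical clusters
of \cite{sin,bgss} and the idea of a partial dynamics that preserves
the Gibbs measure \cite{mpp}.

\section{Generating functional of molecular random walk}

Let atoms and one test particle, called the Brownian particle (BP),
move on a three-dimensional torus of side $L$. The thermodynamic
limit is taken through powers of two. Atoms have states
$x_j=(\br_j,\bp_j)$ and pair potential $\Phi_a$. The BP has mass $M$
and state $(\bR,\bP)$, and interacts with atoms through $\Phi_b$. The
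atomic mass, the temperature and the range of interaction are taken
as units.

Both potentials are spherically symmetric, are $C^2$ away from the
origin, and vanish for $|\br|\ge1$. At the origin each is either
$C^2$ or tends to $+\infty$. Attraction is allowed, but we assume
stability: the potential energy $U$ of $n$ atoms, with or without the
BP, is at least $-Bn$.

We use the grand canonical ensemble with activity $0<z\le z_0$. The
threshold $z_0$ and the positive constants $C,c$ depend only on
$\Phi_a,\Phi_b,M$, and never on $t$, $L$ or $z$. The bulk density
$\nu(z)=z+O(z^2)$ is analytic and invertible for small $z$
\cite{rue}. When the BP is at $\bR$, the equilibrium measure
$\PP_{\bR}$ has $N$-atom density $q_N/(N!\,Z)$, where
\begin{equation}
q_N=z^N e^{-U}\,G_M(\bP)\prod_{j=1}^N G_1(\bp_j)\label{q}
\end{equation}
and $G_m$ is the Maxwell distribution for mass $m$. The measure
$\PP=\int d\bR\;\PP_{\bR}$ is invariant under the motion.

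Let the present moment be zero, and let $\Delta=\bR(0)-\bR(-t)$,
taken in $[-L/2,L/2)^3$, be the path travelled before it. Put
$\Pi\{\psi\}=\prod_j[1+\psi(\br_j-\bR,\bp_j)]$, with all states taken
at the present moment, and define
\begin{equation}
\cV\{t,\Delta,\bP,\psi;\nu\}
=\frac{\EE_{\bR}\big[\delta_{(\Delta,\bP)}\,\Pi\{\psi\}\big]}
{\EE_{\bR}\,\Pi\{\psi\}}
=\sum_{n=0}^\infty\frac{\nu^n}{n!}\int V_n\prod_{j=1}^n\psi(x_j)\,.
\label{v}
\end{equation}
Here $\cV$ is a measure in $(\Delta,\bP)$, and $V_n$ is a measure in
$(\Delta,\bP,x_1,\dots,x_n)$, symmetric in the atoms. We write their
arguments as for functions. By invariance of $\PP$, (\ref{v}) is the
functional $\mathcal F/\mathcal F^{(eq)}$ of \cite{kuz}, with atomic
positions counted from the present position of the BP. In particular,
$V_0$ is the law of $(\Delta,\bP)$.

For a power series $F\{\psi\}=\sum_n\int F_n\prod_j\psi(x_j)$ whose
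coefficients are symmetric measures, introduce the norm
\begin{equation}
\|F\|_\rho=\sum_{n=0}^\infty\rho^n\int
e^{|\bp_1|+\dots+|\bp_n|}\,|F_n|\,,\qquad 0<\rho\le1\,.\label{norm}
\end{equation}
It satisfies $\|FF'\|_\rho\le\|F\|_\rho\|F'\|_\rho$. If it is finite,
the series converges absolutely for all complex $\psi$ with
$|\psi|\le\rho\,e^{|\bp|}$. In the norm of $\cV$ we integrate also
over $\Delta$ and $\bP$, with the weight $e^{|\bP|}$.

\section{Estimates of the equilibrium generating functional}

Say that two particles are in contact if their distance is at most
one. The connected components of the atoms under this relation will
be called \emph{clumps}. For a clump $K$ of $|K|$ atoms let $U(K)$ be
its potential energy, including its interaction with the BP, and put
\[
e(K)=\sum_{j\in K}\bp_j^2/2+U(K)+B|K|\,\ge\,\sum_{j\in K}\bp_j^2/2\,.
\]
Let $\mu$ be the measure on connected configurations with $n$-atom
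density $z^ne^{-U(K)}\prod_jG_1(\bp_j)/n!$. Different clumps do not
interact, and the partition function of the atoms outside given
clumps is at most $Z$. Hence $j$ given clumps occur with density at
most $\mu^{\otimes j}$. Expanding the product, we get for any
$a(K)\ge0$
\begin{equation}
\EE_{\bR}\prod_K[1+a(K)]\,\le\,\exp\int a\,d\mu\,.\label{cl}
\end{equation}
A connected configuration contains one of $n^{n-2}$ spanning trees,
and each edge contributes a volume $4\pi/3$. So for every region
$\Lambda$ and $\lambda\ge0$,
\begin{equation}
\int_{K\cap\Lambda\ne\emptyset}e^{\lambda|K|+e(K)/2}\,d\mu
\le\vol\Lambda\sum_{n\ge1}\frac{n^{n-1}}{n!}(Ce^\lambda z)^n
\le C'e^\lambda z\vol\Lambda\,,\label{tree}
\end{equation}
provided that $e^\lambda z$ is small. Only finitely many fixed values
of $\lambda$ will be needed, and $z_0$ is chosen after them.

Next we localize the weight $\Pi$. Let $Z\{\psi\}$ be the partition
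function of atoms with one-particle activity
$\zeta(x)=zG_1(\bp)e^{-\Phi_b(\br-\bR)}[1+\psi(\br-\bR,\bp)]$. We use
the classical Mayer expansion for stable potentials
\cite[Ch.~4]{rue}, \cite{pu}:
\[
\ln Z\{\psi\}=\sum_{n\ge1}\frac1{n!}\int\varphi_n\prod_{j=1}^n
\zeta(x_j)\,dx_j\,,\qquad
\sup_{\br_1}\int|\varphi_n|\,d\br_2\dots d\br_n\le n!\,C^n .
\]
The Ursell function $\varphi_n(\br_1,\dots,\br_n)$ vanishes unless
its arguments are connected by contacts.

Fix a bounded region $\Lambda$. Let $Y$ be the union of the clumps
that meet it, and let $\Lambda_Y$ consist of $\Lambda$ and the unit
balls around the atoms of $Y$. Given $Y$, the other atoms are only
required to avoid $\Lambda_Y$, and they do not interact with $Y$.
Their partition function is $Z\{\psi\}e^{-\Theta_Y\{\psi\}}$, where
$\Theta_Y$ is the part of the Mayer series with at least one point in
$\Lambda_Y$. Therefore, if $f$ depends only on the BP and the atoms
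in $\Lambda$,
\begin{equation}
\frac{\EE_{\bR}[f\,\Pi\{\psi\}]}{\EE_{\bR}\,\Pi\{\psi\}}
=\EE_{\bR}[f\,W_\Lambda]\,,\qquad
W_\Lambda=e^{\Theta_Y\{0\}-\Theta_Y\{\psi\}}\prod_{Y}(1+\psi)\,.
\label{w}
\end{equation}
The Mayer bound gives $\|\Theta_Y\|_1\le Cz(\vol\Lambda+|Y|)$. A
series without constant term obeys $\|F\|_\rho\le\rho\|F\|_1$, so
\[
\|W_\Lambda\|_\rho\le e^{Cz\rho\vol\Lambda}
\prod_{j\in Y}\big(1+C\rho\,e^{|\bp_j|}\big)\,.
\]
Also
$\prod_{j\in K}(1+C\rho\,e^{|\bp_j|})^2-1\le\rho\,e^{C|K|+e(K)/2}$.
Now (\ref{cl}) and (\ref{tree}) yield
\begin{equation}
\EE_{\bR}\|W_\Lambda\|_\rho^2\,\le\,\exp(C_1z\rho\vol\Lambda)\,.
\label{wb}
\end{equation}

For fixed $\Lambda$ and bounded $f$, the series (\ref{w}) converges
in norm as $L\to\infty$. Indeed, every Mayer term of $\Theta_Y$ is
eventually independent of $L$, and the tails are uniformly small.
Thus the density of $Y$ converges pointwise, $W_\Lambda$ converges in
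norm for each $Y$, and dominated convergence applies on $|Y|\le n$.
The contribution of $|Y|>n$ is uniformly small for large $n$, by
(\ref{cl}), (\ref{tree}), (\ref{wb}) and the Schwarz inequality. The
same argument applies when the values of $f$ are measures of bounded
total variation, and with the extra weight $e^{|\bP|}$.

\section{Local expansion of the equations of motion}

\subsection*{Motion with a cutoff}
Let $\chi$ be a smooth function on the torus with $0\le\chi\le1$ and
$|\nabla\chi|\le C$. For all particles, the BP included, consider the
equations
\begin{equation}
\dot\br_i=\chi(\br_i)\,\bv_i\,,\qquad
\dot\bp_i=-\chi(\br_i)\,\nabla_iU+\nabla\chi(\br_i)\,,\label{cut}
\end{equation}
where $\bv_i$ is momentum divided by mass. At $\chi=1$ they are
Newton's equations. If $H$ is the Hamiltonian, then
\[
e^{-H}\dot\br_i=-\partial_{\bp_i}\big(\chi(\br_i)e^{-H}\big)\,,
\qquad
e^{-H}\dot\bp_i=\partial_{\br_i}\big(\chi(\br_i)e^{-H}\big)\,.
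\]
This current has zero divergence, so (\ref{cut}) preserves $\PP$.

For an isolated set of $n$ particles put $\cE=H+(B+1)n$. This is at
least $n$ plus the kinetic energy. Since
$\dot H=\sum_i\bv_i\cdot\nabla\chi(\br_i)$, we have
$|\dot\cE|\le C\cE$. Solutions therefore exist for all times, avoid
the singularities of the potentials, and satisfy
\begin{equation}
\sum_i|\bv_i(s)|^2\le C\,\cE(0)\,,\qquad |s|\le1\,.\label{en}
\end{equation}
Where $\chi=0$ also $\nabla\chi=0$, so particles there are frozen. By
uniqueness, no particle enters or leaves the set $\{\chi>0\}$.

Divide the time into $k=\lceil t\rceil+2$ equal steps. Divide the
torus into unit cubes, called \emph{cells}, and into cubes of side
$b$, called \emph{boxes}, where $b$ is a large power of two. Cubes
are adjacent if they share a point. The number of connected sets of
$n$ cubes containing a given cube is at most $26^{2n}<e^{7n}$. For a
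set $A$ of boxes, $|A|$ is their number and $A^+$ is $A$ together
with all adjacent boxes.

Let $\chi_A$ be the indicator of $A$ convolved with a fixed smooth
probability density supported in the unit ball. Let $\sT^A$ be the
map of (\ref{cut}) with $\chi=\chi_A$ over the time $-t/k$, and let
$\sT$ be the true map over that time. For a configuration $X$, denote
by $X|_A$ the particles located in $A$.

For a set $D$ of boxes disjoint from $A^+$ define the signed measure
\begin{equation}
\kappa_{A,D}(X)=\sum_{E\subset D}(-1)^{|D\setminus E|}\,
\delta_{(\sT^{A^+\cup E}X)|_A}\,.\label{kap}
\end{equation}
It depends only on the particles of $X$ in $(A^+\cup D)^+$. Its total
variation is at most $2^{|D|}$, and M\"obius inversion gives
\begin{equation}
\sum_D\kappa_{A,D}(X)=\delta_{(\sT X)|_A}\,.\label{mob}
\end{equation}

\subsection*{One step}
Let us show that, for all sufficiently large $b$ and every $\bR$,
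\begin{equation}
\PP_{\bR}\{\kappa_{A,D}\ne0\}\,\le\,\epsilon(A,D)\equiv
\sum_\Gamma e^{-b|\Gamma|/60}\,.\label{one}
\end{equation}
The sum is over the sets of boxes $\Gamma\supset D$ all of whose
connected components meet $A$. For $D=\emptyset$ the term
$\Gamma=\emptyset$ makes this trivial, so let $D\ne\emptyset$.

First, we find what a nonzero value of (\ref{kap}) requires. Fix $X$.
Call $X'\subset X$ \emph{closed} if none of its particles is in
contact with $X\setminus X'$ at the start of the step. Let a closed
set $X'$ move alone for one step with the cutoff $\chi_{A^+\cup E}$,
and join two of its particles if they are in contact at some moment.
A connected component, taken together with its trajectories, is a
\emph{cluster}. Its particles again form a closed set. Let
$\pi_E(X')$ be the set of these clusters, and let $\mathcal G$ be the
union of $\pi_E(X')$ over all closed $X'$ and all $E\subset D$. It is
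finite.

For $\gamma\in\mathcal G$ put $a_E(\gamma)=1$ if its trajectories
solve (\ref{cut}) with the cutoff $\chi_{A^+\cup E}$ in the absence
of other particles, and $a_E(\gamma)=0$ otherwise. Two clusters with
disjoint particle sets \emph{touch} if their trajectories are in
contact at some moment. A \emph{family} is a subset of $\mathcal G$
whose members have disjoint particle sets and do not touch.

Let $\cK$ be a family with particles in $X'$. By uniqueness of
solutions, $\cK\subset\pi_E(X')$ exactly when all its members have
$a_E=1$ and no cluster of $\pi_E(X'\setminus\cK)$ touches them.
Inclusion and exclusion give
\begin{equation}
{\bf 1}\{\cK\subset\pi_E(X')\}=\prod_{\gamma\in\cK}a_E(\gamma)
\sum_{\cK'}(-1)^{|\cK'|}\,
{\bf 1}\{\cK'\subset\pi_E(X'\setminus\cK)\}\,,\label{ie}
\end{equation}
where $\cK'$ runs over the families in $X'\setminus\cK$, the empty
one included, each member of which touches a member of $\cK$.
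Further,
\begin{equation}
\delta_{(\sT^{A^+\cup E}X)|_A}
=\sum_{\cK}h(\cK)\,{\bf 1}\{\cK\subset\pi_E(X)\}\,,\quad
h(\cK)=\sum_{\cK'\subset\cK}(-1)^{|\cK\setminus\cK'|}\,
\delta_{[\cK']}\,.\label{root}
\end{equation}
Here $\cK$ runs over the families each member of which has a particle
ending in $A$, and $[\cK']$ is the final configuration of $\cK'$ in
$A$.

Insert (\ref{ie}) into (\ref{root}) repeatedly. Every nonempty family
uses new particles, so the process stops. The result has the form
\[
\delta_{(\sT^{A^+\cup E}X)|_A}
=\sum_{\mathcal S}h_{\mathcal S}
\prod_{\gamma\in\mathcal S}a_E(\gamma)\,,
\]
in which neither the range of summation nor the measures
$h_{\mathcal S}$ depend on $E$. The clusters of a collection
$\mathcal S$ have disjoint particle sets. Each is linked, by a chain
of touching clusters of $\mathcal S$, to one with a particle ending
in $A$.

If some box of $D$ is farther than one from all trajectories of
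$\mathcal S$, adding it to $E$ or removing it does not change
$\prod a_E(\gamma)$. Such a term cancels in (\ref{kap}). Hence
$\kappa_{A,D}(X)\ne0$ implies that a \emph{single} collection
$\mathcal S$ comes within distance one of \emph{every} box of $D$.

Second, we turn this into a property of the configuration $X$ itself.
Take the cells within distance one of the trajectories of
$\mathcal S$. Let $S$ be the union of those connected components of
this set that contain a cell of $D$, and let $\Gamma$ be the set of
boxes containing cells of $S$. Every component of $S$ contains a cell
of $A$ and a cell of $D$. Thus $\Gamma$ is one of the sets in
(\ref{one}). Since $D\cap A^+=\emptyset$, every component of $S$
extends over at least $b$ cells in some coordinate direction. So the
27 boxes around any box of $\Gamma$ contain at least $b/2$ cells of
$S$, and the number of cells satisfies
\begin{equation}
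|S|\ge b|\Gamma|/54\,.\label{sg}
\end{equation}

A curve of length $l$ comes within distance one of at most $C(1+l)$
cells. Apply this to the clusters lying in $S$, and use (\ref{en})
with $|\bv|\le\lambda+|\bv|^2/\lambda$. These clusters consist of
distinct whole clumps of $X$ and possibly the BP. Therefore, for
every $\lambda\ge1$,
\[
|S|\le C\Big[\lambda+\frac{\bP^2}{\lambda}
+\sum_{K\subset S}\Big(\lambda|K|+\frac{e(K)}{\lambda}\Big)\Big]\,,
\]
where $K$ runs over the clumps of $X$. Choosing $\lambda$ large, we
obtain a constant $\lambda'$ such that
\begin{equation}
10|S|\le\lambda'+\frac{\bP^2}{4M}
+\sum_{K\subset S}\Big(\lambda'|K|+\frac{e(K)}2\Big)\,.\label{heavy}
\end{equation}

Third, we sum the probabilities. For a given $S$, the exponential
Chebyshev inequality with (\ref{cl}) and (\ref{tree}) bounds the
probability of (\ref{heavy}) by
$C\exp(-10|S|+C'e^{\lambda'}z|S|)\le Ce^{-9|S|}$, if $z_0$ is small.
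Fix $\Gamma$ and sum over the sets $S$ inside it that obey (\ref{sg})
and have no component of fewer than $b$ cells. The sum is at most
\[
Ce^{-b|\Gamma|/54}\sum_Se^{-8|S|}\le Ce^{-b|\Gamma|/54}
\exp\Big(b^3|\Gamma|\sum_{n\ge b}e^{-n}\Big)\le e^{-b|\Gamma|/60}
\]
for large $b$. This proves (\ref{one}).

\subsection*{Many steps}
Let $A_0$ be a cube of $k^3$ boxes, with side $\ell=kb<L$. Consider
sequences ${\bf D}=(D_1,\dots,D_k)$ in which $D_j$ is disjoint from
$A_{j-1}^+$, and $A_j=(A_{j-1}^+\cup D_j)^+$. The kernel
$\kappa_{A_{j-1},D_j}$ takes a configuration in $A_j$ to a signed
measure on configurations in $A_{j-1}$. Let $\kappa_{\bf D}$ be the
composition of these kernels, the one with $j=k$ acting first.
Induction with (\ref{mob}) gives
\begin{equation}
\delta_{(\sT^kX)|_{A_0}}=\sum_{\bf D}\kappa_{\bf D}(X)\,,\label{exp}
\end{equation}
and $\kappa_{\bf D}(X)$ depends only on $X|_{A_k}$.

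Let $n(A,D)\ge|D|$ be the least $|\Gamma|$ in (\ref{one}). Put
\[
J_j=\sum_{i\le j}n(A_{i-1},D_i)\,,\qquad J=J_k\,,\qquad
\epsilon_j=\epsilon(A_{j-1},D_j)\,.
\]
Every box of $A_j$ is within $2k$ boxes of $A_0$ or of some $D_i$
with $i\le j$. Hence
\begin{equation}
|A_j|\le125\,k^3(1+J_j)\,.\label{vol}
\end{equation}

Let $\mathbb Q$ be the measure $\PP$ restricted to $\{\bR\in A_k\}$
and normalized. All maps occurring in $\kappa_{\bf D}$ preserve
$\mathbb Q$, because their cutoffs vanish outside $A_k$. Fix $j$ and
write out by (\ref{kap}) the kernels with indices greater than $j$.
In each resulting term the $j$-th kernel is evaluated at the image of
$X$ under a map preserving $\mathbb Q$. By (\ref{one}), the term
vanishes outside an event of probability at most $\epsilon_j$. The
bounds on the total variations of all these terms add up to at most
$2^J$. Since $j$ is arbitrary, the total variation $|\kappa_{\bf D}|$
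satisfies
\begin{equation}
\big\|\,|\kappa_{\bf D}|\,\big\|_{L^2(\mathbb Q)}
\le2^J\min_j\epsilon_j^{1/2}
\le2^J\prod_{j=1}^k\epsilon_j^{1/2k}\,.\label{l2}
\end{equation}
No independence of different time steps has been used. The price is
the exponent $1/2k$, and it will be paid by the size of the boxes.

Indeed, a set $\Gamma$ contains at most $2^{|\Gamma|}$ sets $D$, and
each of its components contains a box of $A$. So for $\lambda\le4$
\begin{align*}
\sum_De^{\lambda n(A,D)}\epsilon(A,D)^{1/2k}
&\le\sum_\Gamma\big(2e^{4-b/120k}\big)^{|\Gamma|}\\
&\le\exp\Big[|A|\sum_{n\ge1}\big(2e^{11-b/120k}\big)^n\Big]
\le\exp\frac{|A|}{125k^4}\,,
\end{align*}
if $b$ is the least power of two exceeding $Ck\ln k$ with a large
enough $C$. We fix this $b$, so that $\ell\le Ck^2\ln k$. For
$A=A_{j-1}$ the right side is at most $e^{(1+J_{j-1})/k}$, by
(\ref{vol}). Now start with the weight $e^{3J}$ and sum over
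$D_k,D_{k-1},\dots,D_1$ in turn. Each summation produces a factor
$e^{1/k}$ and raises the coefficient of the remaining $J_j$ by $1/k$.
That coefficient thus never exceeds 4, and we arrive at
\begin{equation}
\sum_{\bf D}e^{3J}\prod_{j=1}^k\epsilon_j^{1/2k}\,\le\,e\,.
\label{sum}
\end{equation}

\section{Convergence and invariance group of the generating
functional of historical correlations}

The two expansions can now be combined. By translation invariance,
any function $F$ of the motion that is unchanged by spatial shifts
satisfies
\[
\EE_{\bR}F=\ell^{-3}\int F\,{\bf 1}\{\bR(-t)\in A_0\}\,d\PP\,.
\]
Use this in the numerator of (\ref{v}) and insert (\ref{exp}). Let
$\bar\kappa_{\bf D}$ be obtained from $\kappa_{\bf D}$ by keeping the
final configurations that contain the BP, say at $\bR'$, and mapping
them to $(\bR-\bR',\bP)$. It vanishes for $\bR\notin A_k$, since the
BP is then frozen. Formula (\ref{w}) gives
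\begin{equation}
\cV=\ell^{-3}\sum_{\bf D}\int_{A_k}d\bR\;
\EE_{\bR}\big[\bar\kappa_{\bf D}\,W_{A_k}\big]\,.\label{rep}
\end{equation}

Let $\rho\le1$ satisfy $125\,C_1z\rho\,\ell^3\le2$. By (\ref{vol}),
$\vol A_k\le125\,\ell^3(1+J)$. The momentum $\bP$ is independent of
the atoms. So the Schwarz inequality, (\ref{wb}) and (\ref{l2}) bound
the norm of one term in (\ref{rep}) by
\[
C(1+J)\,e^{1+J}\,2^J\prod_j\epsilon_j^{1/2k}
\le C\,(2/e)^J\,e^{3J}\prod_j\epsilon_j^{1/2k}\,.
\]
By (\ref{sum}), $\|\cV\|_\rho\le C$ for all large $L$. Moreover, the
terms with $J>n$ contribute at most $C(2/e)^n$. The terms with
$J\le n$ are finite in number and involve the same regions and
kernels for all large $L$. Each of them converges, as shown at the
end of Section~3. Since $\ell\le Ck^2\ln k$ and $z\le C\nu$, the
value $\rho=\rho_t$ of (\ref{main}) is admissible for small $c$. We
have proved the main result.

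\begin{theorem}
For every $0<z\le z_0$ and every $t\ge0$, the functional
\textup{(\ref{v})} converges in the norm $\|\cdot\|_{\rho_t}$ as
$L\to\infty$, and its limit satisfies
\begin{equation}
\sum_{n=0}^\infty\frac{(\nu\rho_t)^n}{n!}\int
e^{|\bP|+|\bp_1|+\dots+|\bp_n|}\,|V_n|\,\le\,C\,.\label{th}
\end{equation}
\end{theorem}

We turn to the group. For $\sigma>-1$ and $\bu\in\mathbb R^3$ put
\begin{equation}
\widetilde\psi(\br,\bp)=(1+\sigma)\,e^{\bu\cdot\bp-\bu^2/2}\,
[1+\psi(\br,\bp-\bu)]-1\,,\qquad
\upsilon=\nu\big((1+\sigma)z\big)\,,\label{tr}
\end{equation}
where $(1+\sigma)z\le z_0$ is always understood for real $\sigma$.
Under composition the factors $1+\sigma$ multiply and the vectors
$\bu$ add. The activity $zG_1(1+\widetilde\psi)$ is the activity
$(1+\sigma)zG_1(1+\psi)$ shifted by $\bu$ in momentum. Likewise
$G_M(\bP)e^{\bu\cdot\bP-M\bu^2/2}=G_M(\bP-M\bu)$. Subtracting $\bu$
from all velocities preserves Newton's equations and replaces
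$\Delta$ by $\Delta-\bu t$. Hence on the torus
\begin{equation}
e^{\bu\cdot\bP-M\bu^2/2}\,\cV\{t,\Delta,\bP,\widetilde\psi;\nu\}
=\cV\{t,\Delta-\bu t,\bP-M\bu,\psi;\upsilon\}\,.\label{gr}
\end{equation}
At $\bu=0$ this is the invariance found in \cite{kuz}.

In finite volume the identity is elementary, and Theorem~1 carries it
to the infinite fluid. Its right side has a limit whenever
$|\psi|\le\rho_te^{|\bp|}$, with $\rho_t$ taken at density
$\upsilon$. If $\widetilde\psi$ obeys the same condition at density
$\nu$, the left side is the sum of its series as well. Taking $\bu=0$
and comparing powers of $\psi$, we obtain for $|\sigma|<\rho_t$ and
all $j\ge0$
\begin{equation}
\Big[\frac{\upsilon}{(1+\sigma)\nu}\Big]^jV_j(t;\upsilon)
=\sum_{n=0}^\infty\frac{(\nu\sigma)^n}{n!}
\int V_{j+n}(t;\nu)\,dx_{j+1}\dots dx_{j+n}\,.\label{vir}
\end{equation}
These are the virial expansions of \cite{kuz}. All their integrals
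and sums converge absolutely at every time. For $j=0$, truncation
after order $n$ causes an error of at most $C(|\sigma|/\rho_t)^{n+1}$
in total variation.

\section{Virial expansion in the Boltzmann-Grad limit}

In our units the mean free time is of order $1/\nu$, and the
Boltzmann-Grad limit is $\nu\to0$ at fixed $\nu t$. The radius
$\rho_t$ vanishes in this limit, so a second argument is needed. We
alternate Lanford's short-time estimate, applied at complex activity,
with the equilibrium bound used in \cite{vblls}, which holds at real
activity. Analytic continuation has been used to a similar end for
quantum lattices in \cite{wa}.

Work on the torus with activity $z'=(1+\sigma)z$, where $\sigma$ is
complex and $|\sigma|\le1/16$. The Mayer expansion shows that
$Z(z')\ne0$. For a smooth function $g$ with $|g|\le1$, the functions
\[
\Psi_N(s)=Z(z')^{-1}(1+\sigma)^Nq_N\,g(\bR(-s))
\]
solve the Liouville equation. Put
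$f_n(s)=\sum_j\frac1{j!}\int\Psi_{n+j}(s)$, where the $j$ integrated
atoms are not in contact with the BP or the first $n$ atoms. The
functions $f_n$ are holomorphic in $\sigma$.

Let $\cE_n=H_n+(B+1)(n+1)$, where $H_n$ is the energy of the BP and
$n$ atoms. We say that \emph{bound $\lambda$} holds if
$|f_n|\le q_ne^{\lambda\cE_n}$ for all $n$ and all arguments. For
real $\sigma$ we have $|f_n(s)|\le(1+\sigma)^nq_n$, so bound $1/8$
holds at all times. For complex $\sigma$ the Mayer expansion gives
$|f_n(0)|\le|1+\sigma|^nq_ne^{Cz(n+1)}$, so bound $1/4$ holds at
$s=0$.

The functions $f_n$ obey Grad's form of the BBGKY hierarchy
\cite{gst}, \cite[Sec.~3]{pss}:
\begin{equation}
\frac{df_n}{ds}=\sum_{i=0}^n\int d\omega\int d\bp\;
\omega\cdot(\bp-\bv_i)\sum_{j\ge0}\frac1{j!}\int'f_{n+1+j}\,.
\label{grad}
\end{equation}
The derivative is taken along the isolated motion of the $n+1$
particles, and $i=0$ is the BP. The new atom has state
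$(\br_i+\omega,\bp)$ with $|\omega|=1$, and lies outside the unit
balls of the other $n$ particles. The primed integral is over $j$
atoms that form a clump with it and are not in contact with the first
$n+1$ particles.

To derive (\ref{grad}), integrate the Liouville equation over the
domain defining $f_n$. Forces between the two groups vanish there,
and forces among the integrated atoms disappear on integration over
momenta. The transport terms give the flux through the moving unit
spheres. Finally, sort the integrated atoms according to whether they
belong to the clump of the atom on the sphere. We need (\ref{grad})
only integrated along trajectories. In that form it is justified by
first multiplying $\Psi_N$ by a smooth compactly supported function
of the energy, and then using dominated convergence.

Suppose that $|f_j|\le Q\,q_je^{\lambda\cE_j}$ for all $j$, with
$\lambda\le1/2$. The energy of the added clump separates from that of
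the other particles, and $\sum_i(1+|\bv_i|)\le C\cE_n$. The tree
estimate (\ref{tree}), with one position fixed and an extra factor
$1+|\bp|$, bounds the right side of (\ref{grad}) by
$C_2z\,\cE_n\,Q\,q_ne^{\lambda\cE_n}$.

Let bound $1/4$ hold at time $s_0$ in a disc $|\sigma|\le r\le1/16$.
Put $\tau=1/(8C_2z)$ and $\lambda(s)=1/4+2C_2z(s-s_0)$. Let $Q$ be
the supremum of $|f_n(s)|/(q_ne^{\lambda(s)\cE_n})$ over $n$, all
arguments and $s_0\le s\le s_0+\tau$. It is finite, because
$|f_n|\le C_L(17/16)^nq_n$ on a finite torus. Both $q_n$ and $\cE_n$
are conserved along the isolated motion, and
\[
\int_{s_0}^sC_2z\,\cE_n\,e^{\lambda(s')\cE_n}\,ds'
\le\tfrac12\,e^{\lambda(s)\cE_n}\,.
\]
Therefore $Q\le1+Q/2$. Since $\cE_n\ge1$, bound $3/2$ holds in the
whole disc throughout this time interval.

Now fix $n$, $s$ and the arguments of $f_n$. The function
$\cE_n^{-1}\ln(|f_n|/q_n)$ is subharmonic in $\sigma$. It is at most
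$3/2$ in the disc and at most $1/8$ on the real diameter. By the
two-constants theorem \cite[Sec.~4.3]{ran}, in each half-disc it is
at most $1/8+(11/8)\,\theta$, where $\theta$ is the harmonic measure
of the arc:
\[
\theta=\frac2\pi\Big|\arg\frac{r+\sigma}{r-\sigma}\Big|
\le\frac4\pi\arctan\frac{|\sigma|}r\,.
\]
For $|\sigma|\le r/16$ this is less than $1/11$. Thus bound $1/4$ is
restored on the smaller disc, and the step can be repeated. At time
$t$ it holds for $|\sigma|\le16^{-1-\lceil t/\tau\rceil}$.

The integral of $g(-\Delta)$ against $\cV\{t,\Delta,\bP,\sigma;\nu\}$
equals $\sum_n\frac1{n!}\int f_n(t)$, taken at $\bR=0$ over all
momenta and over the positions for which the $n+1$ particles are
connected. By bound $1/4$ and the tree estimate, its modulus is at
most $C$. Apply Cauchy's inequalities and take the supremum over $g$.
The resulting bounds do not depend on $L$, and the coefficients
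converge by Theorem~1. This gives the second result.

\begin{theorem}
Let $0<z\le z_0$, $t\ge0$ and $r_t=c\,e^{-C\nu t}$. As a measure in
$\Delta$, the coefficient
$\frac{\nu^n}{n!}\int V_n\,d\bP\,dx_1\dots dx_n$ has total variation
at most $Cr_t^{-n}$. Hence the expansion \textup{(\ref{vir})} with
$j=0$, integrated over $\bP$, holds in total variation for
$|\sigma|<r_t$, uniformly in the Boltzmann-Grad limit.
\end{theorem}

\section{On consequences for the path distribution}

Consider first the shape of the distribution. Put $\psi=0$ in
(\ref{tr}). Then $|\widetilde\psi|\le C(|\sigma|+|\bu|)e^{|\bp|}$ for
small complex $\sigma$ and $\bu$. By (\ref{th}), the left side of
(\ref{gr}), integrated over $\bP$, is a measure $m_{\sigma,\bu}$ that
is holomorphic for $|\sigma|,|\bu|\le c\rho_t$ and has total
variation at most $C$. For real parameters, (\ref{gr}) says that its
Fourier transform satisfies
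$\widehat m_{\sigma,\bu}(\xi)=e^{it\xi\cdot\bu}\,
\widehat m_{\sigma,0}(\xi)$. The equality extends to complex
parameters. The choice $\bu=-ic\rho_t\,\xi/|\xi|$ gives
\begin{equation}
|\widehat m_{\sigma,0}(\xi)|\le C\exp(-c\,\rho_t\,t\,|\xi|)\,.
\label{ft}
\end{equation}
By Fourier inversion, \emph{for every $t>0$ the path has a
probability density that is jointly real-analytic in $\Delta$ and in
$\nu\in(0,\nu(z_0))$}. In particular, it cannot vanish on an open
set. Also, the law of the path on an arbitrarily short interval of
fluid densities determines it on the whole of this range.

Next, consider the spatial extent of the pair correlation. In
\cite{kuz} the Gaussian asymptotic is excluded on the hypothesis that
$V_1$ occupies a bounded volume. The reason offered is that the
correlation is concentrated in a collision cylinder, within a mean
free path of the BP. The boosts allow us to test this picture.

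Integrate (\ref{gr}), at $\psi=0$ and $\sigma=0$, against a bounded
smooth function $g(\Delta)$ with bounded gradient. Differentiation at
$\bu=0$ is justified by (\ref{th}), and yields the sum rule
\begin{equation}
t\,\langle\nabla g\rangle=\langle\bP\,g\rangle
+\nu\int g(\Delta)\,\bp\;V_1\,.\label{rule}
\end{equation}
Let $d_t^2=\langle\Delta^2\rangle$. It is positive by (\ref{ft}), and
at most $3t^2/M$ by stationarity. Take $g=\sin(\Delta_1/d_t)$ and the
first component of (\ref{rule}). Since $\cos y\ge1-y^2/2$, the left
side is at least $t/2d_t$. The first term on the right is at most
$\sqrt M$.

Let $\Omega$ be a bounded region of positions relative to the BP. Its
contribution to the last term of (\ref{rule}) is the covariance of
$g$ with the first component of the total momentum of the atoms in
$\Omega$. The momenta are independent and Maxwellian, so the Schwarz
inequality bounds this by $C\sqrt{\nu\vol\Omega}$. Therefore
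\begin{equation}
\nu\int_{\br\notin\Omega}|\bp|\,|V_1|\;\ge\;
\frac{t}{2d_t}-\sqrt M-C\sqrt{\nu\vol\Omega}\,.\label{out}
\end{equation}

Thus \emph{if $d_t=o(t)$, the momentum-weighted pair correlation
outside any fixed bounded region grows without bound}. If the walk is
diffusive, $d_t^2=O(t)$, it is at least of order $\sqrt t$ even
outside regions whose volume is a small multiple of $t$. The
power-law distribution proposed in \cite{kuz} is itself diffusive, so
it is incompatible with the picture used to support it. Inequality
(\ref{out}) concerns $V_1$ before integration over momenta. It
removes the argument for that hypothesis, but does not by itself
determine the asymptotic shape.

With $\Omega=\emptyset$, (\ref{out}) also shows that for a diffusive
walk no bound of the form (\ref{th}) can hold with a radius larger
than order $t^{-1/2}$. Some power of time in (\ref{main}) is then
unavoidable.

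Finally, consider the Boltzmann-Grad limit. Fix $\nu t$, and suppose
that the law of $\nu\Delta$ at density $\upsilon$ converges weakly as
$\nu\to0$, for all real $\sigma$ near zero. By Theorem~2 and Vitali's
theorem, the virial series then passes to the limit term by term on
bounded continuous test functions. The limits of $\nu^n\int V_n$ are
the derivatives of the limiting law in $\sigma$. A kinetic limit thus
does not require them to vanish for $n\ge2$, as the objection to
Boltzmann's kinetics in \cite{kuz} assumes. This agrees with the
theorems for hard spheres \cite{vblls,bgsr}.

\section{Conclusion}

The historical correlations of a test particle in an interacting
fluid at small fixed density have been shown to be absolutely
integrable in all orders and at all times. Their generating
functional converges with a radius that falls no faster than
$t^{-6}\ln^{-3}t$. The invariance relations of \cite{kuz} and their
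Galilean companions thereby become identities between convergent
series in the infinite system, with explicit errors of truncation.
For the path distribution the convergence is uniform in the
Boltzmann-Grad limit over any fixed number of mean free times. The
relations force this distribution to be analytic, and force the pair
correlation of a non-ballistic walk to spread without bound.

We have not decided whether the walk in an interacting fluid at fixed
density is asymptotically Gaussian. Nor do we expect the exponent 6
to be optimal. Half of it comes from the enlargement of the boxes
after (\ref{l2}), where no decorrelation between time steps is used.

\end{document}
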